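# An operator solution of Wilson's recursion and the homology of colored torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson lifted the Hogancamp–Mellit recursion for torus link homology to symmetric functions $L(v,w)$ indexed by pairs of words. Kim and Oh proved his conjectured elliptic Hall formula for $L(0^M,0^N)$. We express the symmetrization of every $L(v,w)$ as an explicit operator applied to $1$. For each binary word $u$ of length $k=\gcd(M,N)$, we identify the operator attached to $(0^{M-k}u,0^{N-k}u)$ with an explicit element of the elliptic Hall algebra. The Kim–Oh theorem is the case $u=0^k$, evaluated at $1$. As a consequence, the elliptic Hall algebra computes the homology of every positive torus link with one $\mathrm{Sym}^r$-colored component.

## 1. Introduction

### 1.1 The recursion

Let $\Lambda$ be the ring of symmetric functions in $X=X_1+X_2+\cdots$ over $\mathbb Q(q,t)$. When needed, we extend scalars to $\mathbb K=\mathbb Q(t^{1/2})((q))$. Put
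$$\mu=(1-q)(1-t),\qquad \nu=t^{-1/2},\qquad \Omega=\textstyle\sum_i h_i,\qquad \mathbb N=\{0,1,\dots\}.$$
Let $d_+,d_-,d_=$ be the Carlsson–Mellit operators on $V_\ell=\Lambda[y_1,\dots,y_\ell]$, normalized as in [W1]. In particular,
$$d_-F=-[y_\ell^{-1}]\,F[X-(t-1)y_\ell]\,\Omega[-X/y_\ell].$$

A *pair* consists of two binary words with the same number of ones. We exclude the degenerate forms $(1^\ell,w0)$ and $(v0,1^\ell)$. Define $L(\emptyset,\emptyset)=1$ and
$$
\begin{aligned}
L(0v,0w)&=t^{-\ell}\big(d_-L(v1,w1)+qL(v0,w0)\big), & L(0v,1w)&=L(v,w1),\\
L(1v,0w)&=t^{1-\ell}d_=L(v1,w), & L(1v,1w)&=d_+L(v,w),
\end{aligned}\tag{R}
$$
where $\ell$ is the number of ones in each word on the left. Excluded forms never appear on the right.

These rules have a unique solution. The last three shorten the pair. The first moves the first $1$ to the left or, if $\ell=0$, reads $(1-q)L(0v,0w)=d_-L(v1,w1)$.

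Wilson's main theorem [W1, Theorem 3], building on [GMV], says that his generating functions of path tuples satisfy (R), once his placeholder letter $\bullet$ is erased. Let $\psi$ be the ring homomorphism with $\psi(e_i)=1+\mathsf a$ for $i\ge1$. He deduces [W1, Corollary 1] that
$$\psi\big(d_-^\ell L(v,w)\big)=\mathbf p(v^{\rm rev},w^{\rm rev}),\tag{1}$$
where $\mathbf p$ is the Poincaré series of Hogancamp and Mellit [HM].

### 1.2 The best previous results

For coprime $m,n\ge1$, the elliptic Hall algebra gives an algebra homomorphism $\Theta_{m,n}:\Lambda\to\operatorname{End}\Lambda$, written $g\mapsto g[-\mu X^{m,n}]$ in [BHMPS]. Wilson's $\mathbf Q_{m,n}$ is $\pm\Theta_{m,n}(e_1)$. For $M=km$ and $N=kn$, put $\delta=(MN-M-N+k)/2$.

* Kim and Oh [KO1] proved Wilson's conjecture:
$$L(0^M,0^N)=t^{-\delta}(1-q)^{-k}\,\Theta_{m,n}(e_1^k)\cdot1.$$
* In [KO2] they found a monomial formula for the Cauchy kernel $e_k[-X^{m,n}Y]\cdot1$. Oblomkov [Ob] used [KO2] to compute motivic series of plane branches.
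* Mellit [Me] proved the compositional formula for $\Theta_{m,n}(C_\alpha)\cdot1$, with $C_\alpha$ as in §1.3.
* Caprau, González, Hogancamp and Mazin [CGHM] matched homology with the elliptic Hall algebra for the knots of triangular partitions.

These results concern the action on the vector $1$. For a single Neguţ element, the full operator is described by the stable shuffle theorem of [BHMPS] and by the path formula of [BBD].

### 1.3 New results

On integer vectors define
$$\pi(a_1,\dots,a_r)=(a_r+1,a_1,\dots,a_{r-1}),\qquad \iota(a_1,\dots,a_r)=(0,a_1,\dots,a_r).$$
For a binary word $v$, let $I_v$ be the composite obtained by replacing each $0$ by $\pi$ and each $1$ by $\iota$. Thus $I_{01}=\pi\circ\iota$. If $v$ has $z$ zeros and $b\in\mathbb N^z$, then $I_vb$ has entries $b_1+1,\dots,b_z+1$ at the zeros of $v$ and entries $0$ at its ones.

For $a\in\mathbb Z^M$ put $|a|=\sum a_i$ and $\hat a_i=i-1+Ma_i$. Note that $\pi$ translates the set $\{\hat a_i\}$ by $1$. Let $\mathbf 1_J$ be the indicator vector of $J\subset\{1,\dots,M\}$, let $\mathbf 1=(1,\dots,1)$, and set
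$$\operatorname{sp}(a,a+\mathbf 1_J)=\#\{(i,l): i\in J,\ l\notin J,\ \hat a_i<\hat a_l<\hat a_i+M\}.$$
The vertical-strip LLT polynomial is
$$G_{a'/a}=\sum\ \prod_{j\ge1}t^{\operatorname{sp}(a^{j-1},a^j)/2}X_j^{|a^j|-|a^{j-1}|}.$$
The sum is over sequences $a=a^0,a^1,\dots$ that are eventually equal to $a'$ and have steps in $\{0,1\}^M$.

Let $(v,w)$ be a pair of lengths $M,N$, with $\ell$ ones each, and with $z=M-\ell$ and $z'=N-\ell$ zeros. Put $\operatorname{asc}(v)=\#\{i<j:v_i=0,\ v_j=1\}$ and
$$E=E(v,w)=\tfrac12\big(\operatorname{asc}(v)+\operatorname{asc}(w)+z'(z-1)\big).$$
Define an operator on $\Lambda$ by the $q$-adically convergent sum
$$\mathbf L(v,w)=t^{-E}\sum_{b\in\mathbb N^z}\ \sum_{c\in\mathbb Z^M}q^{|b|}\;G_{c/I_vb}[X]\;G_{c/(I_wb+\mathbf 1)}[-\mu X]^\perp .\tag{2}$$

To write its closed form, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
$$T_ig=\nu\,s_ig+(\nu-\nu^{-1})\,x_i\frac{g-s_ig}{x_i-x_{i+1}}.\tag{3}$$
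On functions of $x_1,\dots,x_r$, set $\pi=T_1\cdots T_{r-1}x_r$ and $\iota=\nu^{-r}T_1\cdots T_r$. The latter adds a variable. Let $T_v=T_{i_p}\cdots T_{i_1}$, where $s_{i_1},\dots,s_{i_p}$ is a shortest sequence of swaps sorting $v$ to $0^z1^\ell$. For $f\in\Lambda$ put
$$\Gamma_f=\Omega\Big[-X\sum_{i=1}^M x_i^{-1}\Big]\,f\Big[X+\mu\sum_{i=1}^M x_i\Big],\qquad \Delta(x)=\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j}.$$
We write CT for the constant term. Each denominator $1-(\text{monomial})$ is expanded as a geometric series.

**Theorem 1.** *For every pair $(v,w)$:*

(a) $d_-^\ell L(v,w)=\mathbf L(v,w)\cdot1$.

(b) *For every $f\in\Lambda$,*
$$\mathbf L(v,w)f=(-1)^Nt^{-E}\operatorname{CT}\left(\Gamma_f\,\Delta(x)\left[\pi^\ell\, T_v\,I_w\,\frac{\prod_{i+\ell<j\le M}(1-qtx_i/\xi_j)}{\prod_{i+\ell\le j\le M}(1-qx_i/\xi_j)}\right]_{\xi=x}\right),$$
*where the operators inside the bracket act on the $x$ variables.*

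Recall from [HMZ] the functions $C_\alpha=\mathbb C_{\alpha_1}\cdots\mathbb C_{\alpha_\ell}(1)$, where
$$\mathbb C_sf=(-t)^{1-s}[y^{-s}]\,f[X+(t^{-1}-1)y]\,\Omega[X/y].$$
Let $u\in\{0,1\}^k$ have $\ell$ ones. Define $g_u\in\Lambda$ by expanding
$$\prod_{i:\,u_i=0}\Big(\frac{e_1}{1-q}+\frac{1-t}{q}\,(y_1+\dots+y_{u_1+\dots+u_i})\Big)$$
and replacing each monomial $y_1^{\alpha_1-1}\cdots y_\ell^{\alpha_\ell-1}$ by $C_\alpha$. Put $\kappa(u)=\sum_{u_i=1}(k-i)$.

**Theorem 2 (main theorem).** *Let $m,n\geq 1$ be coprime, $M=km$ and $N=kn$. For every $u\in\{0,1\}^k$, as operators on $\Lambda$,*
$$\mathbf L(0^{M-k}u,\,0^{N-k}u)=t^{\kappa(u)-\delta}\,\Theta_{m,n}(g_u).$$
*In particular, with $\widetilde H_\lambda$ the modified Macdonald polynomial, for $0\le r\le k$ we have*
$$d_-^rL(0^{M-r}1^r,0^{N-r}1^r)=\frac{t^{-\delta}}{(1-q)^{k-r}}\;\Theta_{m,n}\big(e_1^{k-r}\widetilde H_{(1^r)}\big)\cdot1.\tag{4}$$

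**Corollary 3.** *Color one component of the torus link $T(jm,jn)$ by $\mathrm{Sym}^r$ and leave the others uncolored. Put $k=r+j-1$. In the normalization of [HM], its triply graded homology has graded rank*
$$\frac{t^{-\delta}\;\psi\big(\Theta_{m,n}(e_1^{j-1}\widetilde H_{(1^r)})\cdot1\big)}{(1-q)^{j-1}\prod_{i=1}^r(1-qt^{1-i})}.$$

For $j=1$, the numerator is the refined Chern–Simons invariant, or DAHA superpolynomial, up to normalization and a change of variables [GN1]. So the conjecture of Aganagic–Shakirov [AS] and Cherednik [Ch] that these invariants compute colored homology holds for positive torus knots with one-row colors. Corollary 3 extends this to links.

**Relation to earlier work.** Evaluated at $1$, the cases $u=0^k$ and $u=0^{k-1}1$ of Theorem 2 are the theorem of [KO1]. The case $u=1^k$, evaluated at $1$, corresponds to $\alpha=(1^k)$ in [Me]. Thus the knot case of Corollary 3 can also be assembled from [Me], [HM] and [W1], although I have not seen it stated. To my knowledge, the following are new:

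* Theorem 1 for general pairs;
* the formula of Theorem 2 for general $u$;
* the operator identity for $k\ge2$, even when $u=0^k$;
* Corollary 3 for general colored links.

We do not identify $\mathbf L(v,w)$ with an elliptic Hall element for pairs outside Theorem 2. We also do not treat links with two or more nontrivially colored components.

**Method and credits.** We write $\mathbf L(v,w)$ as a trace on the polynomial representation of the affine Hecke algebra. We then show that a class of such traces comes from symmetric functions that do not depend on the slope, and we compute those functions at slope one.

Lemmas 7 and 9 are versions of the Cauchy identity and winding lemma of [BHMPS]. Lemma 6 is the Hecke-algebraic description of LLT polynomials from [LT, GH]. We prove all three in the form needed. Relating Hecke traces and cabling to the elliptic Hall algebra follows ideas in [MS, GN2, GZ]. The proofs do not use [KO1], [KO2] or [Me].

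## 2. Quoted results

Besides standard facts about Hecke algebras, Theorems 1 and 2 use three results. Our $q,t$ are interchanged relative to [CM].

**(F1)** ([CM, §4], as used in [W1, Theorem 2].) Let $C\subset\mathbb Z$ be finite and $M\ge1$. Let $O_c$ be $d_=$, $d_+$, $d_-$ or the identity according as both, only the first, only the second, or neither of $c,\,c+M$ lie in $C$. Then
$$(\cdots O_{-1}O_0O_1\cdots)(1)=\sum_\phi t^{\operatorname{inv}\phi}\prod_{c\in C}X_{\phi(c)}.$$
The sum is over $\phi:C\to\mathbb Z_{>0}$ with $\phi(c)<\phi(c+M)$ whenever both are defined. The statistic $\operatorname{inv}\phi$ counts pairs $c<d<c+M$ in $C$ with $\phi(c)<\phi(d)$.

**(F2)** ([CM, §7].) Let $d_+^*:V_\ell\to V_{\ell+1}$ be the ring homomorphism $X\mapsto X+(t-1)qy_1$, $y_i\mapsto y_{i+1}$. Let a bar invert $q$ and $t$. There is a bar-semilinear involution $\mathcal N$ of $\bigoplus V_\ell$ with
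$$\mathcal N(1)=1,\qquad \mathcal Nd_-=d_-\mathcal N,\qquad \mathcal Nd_+^*=d_+\mathcal N,\qquad \mathcal Nf=\nabla\omega\bar f\quad(f\in V_0).$$
Here $\nabla\widetilde H_\lambda=q^{n(\lambda')}t^{n(\lambda)}\widetilde H_\lambda$.

**(F3)** (Neguţ's formula [Ne]; see [BHMPS, §3] and [BBD].) Let $M=km$, $N=kn$ and $\mathbf b_i=\lceil in/m\rceil-\lceil(i-1)n/m\rceil$ for $1\le i\le M$. Then
$$\Theta_{m,n}(e_k)f=(-1)^N\operatorname{CT}\left(\Gamma_f\,\frac{x^{\mathbf b}\prod_{i<j}\Omega[-\mu x_i/x_j]}{\prod_{i<M}(1-qtx_i/x_{i+1})}\right).$$
Moreover, $\Theta_{1,1}(g)\cdot1=\nabla g$ for all $g\in\Lambda$.

## 3. Proof of Theorem 1(a)

Let $a\le a'$ coordinatewise in $\mathbb Z^M$. Call the integer $i-1+Mj$, where $1\le i\le M$,

* *low* if $j<a_i$;
* a *cell* if $a_i\le j<a_i'$;
* *high* if $j\ge a_i'$.

Among pairs of integers $(c,d)$ with $c<d<c+M$, put
$$\theta(a,a')=\#(\text{cell},\text{high})-\#(\text{high},\text{cell})-\#(\text{cell},\text{cell}).$$
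We use the notation of (F1), with $C$ the set of cells.

**Lemma 4.** $G_{a'/a}=t^{\theta/2}\,(\cdots O_{-1}O_0O_1\cdots)(1)$.

*Proof.* Sequences in the definition of $G_{a'/a}$ correspond to the labelings in (F1): put $\phi(c)=j$ if step $j$ moves some $\hat a_i$ from $c$ to $c+M$. Extend $\phi$ by $0$ on low integers and by $\infty$ on high ones.

An unmoved entry sits at $d$ during step $j$ exactly when $\phi(d-M)<j<\phi(d)$. The indicator of this event is $[\phi(d)>j]-[\phi(d-M)\ge j]$. Hence the sum of sp over all steps is
$$\sum_{c\in C}\Big(\#\{d\in(c,c+M):\phi(d)>\phi(c)\}-\#\{d\in(c-M,c):\phi(d)\ge\phi(c)\}\Big).$$
Two cells $c<d<c+M$ contribute $2[\phi(c)<\phi(d)]-1$. The total is therefore $2\operatorname{inv}\phi+\theta$, and (F1) applies. ∎

For $0\le a\le a'$ put $\chi(a,a')=t^{\theta/2}(O_0O_1\cdots)(1)$, and put $\chi(a,a')=0$ if $a\not\le a'$. Define
$$\widetilde L(v,w)=\sum_{b\in\mathbb N^z}q^{|b|}\chi(I_vb,\,I_wb+\mathbf 1),\qquad \widetilde L(\emptyset,\emptyset)=1.$$
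In each nonzero term, no integer below $M$ is high, and the cells below $M$ correspond to the $\ell$ ones of $v$. Lemma 4 therefore gives $d_-^\ell\widetilde L(v,w)=t^{E}\,\mathbf L(v,w)\cdot1$.

It remains to show that $t^{-E}\widetilde L$ satisfies (R). In each case below, $(a,a')$ denotes the term indexed by $b$, and $\ell$ refers to the pair named.

*The pair $(0v,0w)$.* Here $a_1=b_1+1$ and $a_1'\ge2$. Translation by $-1$ preserves $\theta$ and turns $(a,a')$ into $(I_vb,I_wb+\mathbf 1)$. If $b_1=0$, then $O_0=d_-$ and $b=\iota b'$. Otherwise $O_0$ is the identity and $b=\pi b'$, with $|b|=|b'|+1$. Thus
$$\widetilde L(0v,0w)=d_-\widetilde L(v1,w1)+q\widetilde L(v0,w0).$$

*The pair $(1v,0w)$.* Here $a_1=0$ and $a_1'\ge2$, so $O_0=d_=$. Making the cell $0$ low raises $\theta$ by $\ell-1$. Translation by $-1$ then gives $(I_{v1}b,I_wb+\mathbf 1)$. Thus
$$\widetilde L(1v,0w)=t^{-(\ell-1)/2}d_=\widetilde L(v1,w).$$

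*The pair $(0v,1w)$.* Here $a_1'=1$, so a nonzero term has $b=\iota b'$ and $a_1=1$. Deleting the first coordinate gives $(I_vb',I_{w1}b'+\mathbf 1)$. Within distance less than $M$, each cell above $M$ has one high multiple of $M$ on each side. Each of the $\ell$ cells below $M$ has one only on its right. So the deletion lowers $\theta$ by $\ell$, and
$$\widetilde L(0v,1w)=t^{\ell/2}\widetilde L(v,w1).$$

*The pair $(1v,1w)$.* Here $a_1=0$ and $a_1'=1$, so $O_0=d_+$. Deleting the first coordinate preserves $\theta$. Indeed, cells above $M$ behave as in the previous case, and for a cell $0<c<M$ the contributions of $(0,c)$ and $(c,M)$ cancel. Thus
$$\widetilde L(1v,1w)=d_+\widetilde L(v,w).$$

By the definition of $E$, passing from the left side to either term on the right lowers $E$ by $\ell$ in the first case. In the other three cases it lowers $E$ by $(\ell-1)/2$, $\ell/2$ and $0$. Hence $t^{-E}\widetilde L$ satisfies (R) and equals $L$. ∎

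## 4. A trace on the polynomial representation

### 4.1 The module

Let $\mathbb F=\mathbb Q(\nu)$. Let $\mathcal V_M$ have the $\mathbb F$-basis $|a\rangle$, $a\in\mathbb Z^M$, graded by $|a|$, with coordinate functionals $\langle a|$. Let $\mathcal V_M^+$ be the span of the $|a\rangle$ with $a\in\mathbb N^M$. Put $\pi|a\rangle=|\pi a\rangle$, $\iota|a\rangle=|\iota a\rangle$ and
$$T_i|a\rangle=\begin{cases}|s_ia\rangle,&a_i>a_{i+1},\\ \nu|a\rangle,&a_i=a_{i+1},\\ |s_ia\rangle+(\nu-\nu^{-1})|a\rangle,&a_i<a_{i+1}.\end{cases}$$
The matrix of each $T_i$ is symmetric. These operators give the standard action on tensor space of the finite Hecke algebra $H_M$, with $(T_i-\nu)(T_i+\nu^{-1})=0$.

We also have $\pi T_i=T_{i+1}\pi$ for $i\le M-2$, and $\pi^2T_{M-1}=T_1\pi^2$. So the extended affine Hecke algebra acts. Its Bernstein elements are
$$x_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\pi\,T_{M-1}\cdots T_i.\tag{5}$$
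They commute, and satisfy $T_ix_{i+1}T_i=x_i$, $T_ix_j=x_jT_i$ for $j\ne i,i+1$, and $x_1\cdots x_M=\pi^M$. Symmetric Laurent polynomials in the $x_i$ are central.

From (5), if $a$ and $a+\mathbf 1_{\{i\}}$ are both weakly decreasing, then
$$x_i|a\rangle\in\nu^{\mathbb Z}\,|a+\mathbf 1_{\{i\}}\rangle.\tag{6}$$
The scalar is $1$ if both are strictly decreasing.

**Lemma 5.** *The map $g\mapsto g|0\rangle$ identifies $\mathbb F[x^{\pm1}]$ with $\mathcal V_M$ and $\mathbb F[x]$ with $\mathcal V_M^+$. Under it, $T_i$, $\pi$ and $\iota|_{\mathcal V^+}$ become the operators of §1.3. The substitution*
$$\varepsilon:g\mapsto g(0,x_1,\dots,x_{M-1})$$
*on $\mathcal V_M^+$ sends $|0,a\rangle$ to $|a\rangle$ and kills the basis vectors with positive first entry.*

*Proof.* The Bernstein relations and $T_i|0\rangle=\nu|0\rangle$ give (3), and (5) gives $\pi=T_1\cdots T_{M-1}x_M$. Thus the image of $\mathbb F[x]$ is a subspace of $\mathcal V_M^+$ stable under $T_i^{\pm1}$ and $\pi$. These operators generate $\mathcal V_M^+$ from $|0\rangle$. Comparing dimensions in each degree gives $\mathbb F[x]\cong\mathcal V_M^+$. Inverting $\pi^M$ gives $\mathbb F[x^{\pm1}]\cong\mathcal V_M$.

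Let $\jmath=\nu^{M-1}T_{M-1}^{-1}\cdots T_1^{-1}\iota$ on $\mathcal V_{M-1}^+$. Then $\jmath|a\rangle=\nu^{\#\{i:\,a_i>0\}}|a,0\rangle$. This formula gives $T_i\jmath=\jmath T_i$ for $i<M-1$, and $\pi T_{M-1}\jmath=\jmath\pi$. By (5), $\jmath$ commutes with $x_1,\dots,x_{M-1}$. Since $\jmath(1)=1$, it is the inclusion of polynomial rings. This proves the formula for $\iota$.

By (3), $(T_ig)|_{x_i=0}=\nu(s_ig)|_{x_i=0}$. Hence $\varepsilon\iota=1$. Finally, $\varepsilon$ kills $\pi\mathcal V_M^+=x_1\mathbb F[x]$. ∎

**Lemma 6.** *For $a,a'\in\mathbb Z^M$ and $f\in\Lambda$,*
$$\langle a|\Gamma_f|a'\rangle=(-1)^{|a'|-|a|}\sum_cG_{c/a}[X]\,G_{c/a'}[-\mu X]^\perp f.$$

*Proof.* Put $U_j|a\rangle=\sum_{|J|=j}t^{\operatorname{sp}(a,a+\mathbf 1_J)/2}|a+\mathbf 1_J\rangle$. We first show that $U_j=e_j(x)$.

For $M=2$ we have $U_0=1$ and $U_2=\pi^2$. Direct calculation gives
$$(\pi T_1+T_1^{-1}\pi)|a_1,a_2\rangle=\nu^{-[a_1=a_2]}|a_1+1,a_2\rangle+\nu^{-[a_1=a_2+1]}|a_1,a_2+1\rangle,$$
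so $U_1=x_1+x_2$. Thus all three operators commute with $T_1$. So do their components between spans of $S_2$-orbits, since $T_1$ preserves those spans.

For general $M$, fix $r$, and fix both $a$ and $J$ outside the positions $r,r+1$. The part of sp not internal to these two positions depends only on the multisets of their entries before and after the move. The case $M=2$ therefore shows that $U_j$ commutes with $T_r$.

It also commutes with $\pi$, so it is multiplication by a Laurent polynomial. By (6), it agrees with $e_j(x)$ on any $|a\rangle$ with $a_i\ge a_{i+1}+2$ for all $i$. Hence $U_j=e_j(x)$.

We have $e_j(x^{-1})=\pi^{-M}e_{M-j}(x)$ and $\operatorname{sp}(a+\mathbf 1_J,a+\mathbf 1)=\operatorname{sp}(a,a+\mathbf 1_J)$. So $e_j(x^{-1})$ is the transpose of $U_j$, and
$$\langle c|\prod_{i,j}(1+Y_jx_i)|a\rangle=G_{c/a}[Y]=\langle a|\prod_{i,j}(1+Y_j/x_i)|c\rangle .$$

It suffices to check the lemma on the generating series $f=\Omega[-XY/\mu]$. For this $f$,
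$$\Gamma_f=f\prod_{i,j}(1-X_j/x_i)(1-Y_jx_i),\qquad g[-\mu X]^\perp f=g[Y]f,$$
and the formula follows. ∎

Let $P:\mathcal V_M\to\mathcal V_M^+$ be the coordinate projection, and put
$$K(x,\xi)=\frac{\prod_{i<j}(1-tx_i/\xi_j)}{\prod_{i\le j}(1-x_i/\xi_j)}.$$

**Lemma 7.** $(Pg)(x)=\operatorname{CT}_\xi\big(g(\xi)\Delta(\xi)K(x,\xi)\big)$.

*Proof.* Suppose first that $g$ is a polynomial. The only factor containing negative powers of $\xi_1$ is $(1-x_1/\xi_1)^{-1}$. Taking the constant term in $\xi_1$ therefore substitutes $\xi_1=x_1$ in the other factors. The factors of $\Delta$ and $K$ involving $x_1$ then cancel. By induction on $M$, the right side is $g(x)$.

It remains to show that the right side kills $\ker P$. This space is stable under $T_i^{\pm1}$ and $\pi^{-1}$, hence under all $x_i^{-1}$. The coefficients of $K$ are polynomials in the $\xi_j^{-1}$. So it suffices to show that $\varphi(g)=\operatorname{CT}(g\Delta)$ kills $|a\rangle$ for every $a\ne0$.

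By (3),
$$(T_i-\nu)g=\nu\,(s_ig-g)\,\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}}.$$
Thus $\Delta\cdot(T_i-\nu)g$ is antisymmetric under $s_i$, and $\varphi T_i=\nu\varphi$. We may therefore assume that $a$ is weakly decreasing. Then $|a\rangle$ is a multiple of $x^a$ by (6). If $\varphi(x^a)\ne0$, then $a_1\le0$ and $|a|=0$, which forces $a=0$. ∎

### 4.2 The trace

For a homogeneous linear map $Z:\mathcal V_M^+\to\mathcal V_M$, define an operator on $\Lambda$ by
$$\Phi(Z)f=\sum_{a\in\mathbb N^M}q^{|a|}\langle a|\Gamma_fZ|a\rangle .$$
Only the component of $\Gamma_f$ of degree $-\deg Z$ in $x$ contributes. This component is a symmetric Laurent polynomial with coefficients in $\Lambda$.

Write $Z\boxtimes Z'$ for $Z$ acting on an initial group of variables and $Z'$ acting on the remaining ones. By (3), this agrees with the usual embedding $H_r\otimes H_{r'}\subset H_{r+r'}$.

**Proposition 8.**

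1. *$\Phi(Z)f=\operatorname{CT}(\Gamma_f\,\sigma(Z))$, where $\sigma(Z)=\Delta(x)\,[Z\,K(qx,\xi)]_{\xi=x}$.*
2. *$\Phi(hZ)=\Phi(Zh)$ for $h\in H_M$.*
3. *If $Z$ is linear over symmetric polynomials, then $\Phi(Z\boxtimes Z')=\Phi(Z)\Phi(Z')$.*

*Proof.* The coefficient sum defining $\Phi(Z)f$ is the graded trace of $P\Gamma_fZ$ on $\mathbb F[x]$. Write $K=\sum_{b\in\mathbb N^M}x^bK_b(\xi)$ and compute this trace in the monomial basis. By Lemma 7 it equals
$$\sum_bq^{|b|}\operatorname{CT}\big(\Gamma_f\,\Delta\,K_b(x)\,Z(x^b)\big),$$
which is (1). Part (2) holds because $h$ preserves degree and commutes with $P$ and $\Gamma_f$.

For (3), let $i$ range over the first group of variables and $j$ over the second. The factor of $K(qx,\xi)$ joining the groups is $\prod(1-qtx_i/\xi_j)/(1-qx_i/\xi_j)$. It is symmetric in the $x_i$ and does not involve the $x_j$, so it commutes with $Z\boxtimes Z'$. Including the corresponding factors of $\Delta$, we get
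$$\sigma(Z\boxtimes Z')=\sigma(Z)\,\sigma(Z')\prod\Omega[-\mu x_i/x_j].$$
The same extra factor arises in $\Phi(Z)\Phi(Z')f$, from substituting $X\mapsto X+\mu\sum x_i$ into $\Omega[-X\sum x_j^{-1}]$. ∎

**Proof of Theorem 1(b).** Since $|I_wb+\mathbf 1|-|I_vb|=N$, Lemma 6 turns (2) into
$$\mathbf L(v,w)f=(-1)^Nt^{-E}\sum_{b\in\mathbb N^z}q^{|b|}\langle I_vb|\,\Gamma_f\,\pi^M\,|I_wb\rangle.\tag{7}$$
We have $\langle a|T_i=\langle s_ia|$ when $a_i>a_{i+1}$. Hence
$$\langle I_vb|=\langle b+\mathbf 1,0^\ell|\,T_v=\langle0^\ell,b|\,\pi^{-z}T_v.$$
As $\pi^M$ and $\Gamma_f$ are central, Lemma 5 shows that the sum in (7) is $\Phi(\pi^\ell T_vI_w\varepsilon^\ell)f$. The fraction in Theorem 1(b) is $\varepsilon^\ell K(qx,\xi)$, so Proposition 8(1) completes the proof. ∎

## 5. Independence of the slope

### 5.1 Sorting strands

Let $c$ be a word of length $M$ in the positive integers. Put $\beta_c=T_{i_p}^{-1}\cdots T_{i_1}^{-1}$, where $s_{i_1},\dots,s_{i_p}$ is a shortest sequence of swaps sorting $c$ into weakly increasing order. All such sequences are reduced words for the same permutation $\tau_c$, so $\beta_c$ is well defined.

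If the letter $j$ occupies positions $r,\dots,r'$ of the sorted word, let $\pi_{(j)}=T_r\cdots T_{r'-1}x_{r'}$. This is the operator $\pi$ in the variables $x_r,\dots,x_{r'}$. Put $\operatorname{rot}c=c_Mc_1\cdots c_{M-1}$.

**Lemma 9.** *If $c_i=c_{i+1}$, then $\beta_cT_i=T_{\tau_c(i)}\beta_c$. Moreover,*
$$\beta_{\operatorname{rot}c}\,\pi=\pi_{(c_M)}\,\beta_c.$$

*Proof.* The first claim follows from $\tau_cs_i=s_{\tau_c(i)}\tau_c$, in which lengths add on both sides.

For the second, let $\beta$ be the element sorting $c_1\cdots c_{M-1}$, and let $r,r'$ be as above for the letter $c_M$. Then
$$\beta_c=T_{r'}^{-1}\cdots T_{M-1}^{-1}\beta,\qquad \beta_{\operatorname{rot}c}=T_{r-1}^{-1}\cdots T_1^{-1}\,\pi\beta\pi^{-1}.$$
By (5), $\pi_{(c_M)}=T_{r-1}^{-1}\cdots T_1^{-1}\pi T_{M-1}\cdots T_{r'}$. The claim follows. ∎

### 5.2 Boundary conditions

Let $S,S'\subset\{1,\dots,k\}$ have the same size $s$, and let $\tau\in S_s$. Define an operator $[S',\tau,S]$ on $\mathcal V_k^+$ as follows. It kills $|a\rangle$ unless the nonzero entries of $a$ are exactly those in $S$. In that case it deletes the zeros, applies $T_\tau$, and reinserts zeros outside $S'$.

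These operators are linearly independent, also at $\nu=1$, as one sees on vectors whose nonzero entries are distinct. Their $\mathbb Z[\nu^{\pm1}]$-span is closed under multiplication. It contains the $T_i$, and it contains the coordinate projection onto the vectors with any given support.

Let $\mathcal R_k$ be their $\mathbb F$-span, a form of Solomon's deformed rook monoid algebra [So]. Let $\Pi_s\in\mathcal R_k$ be the coordinate projection onto the $|a\rangle$ with $a_1,\dots,a_s>0$.

**Lemma 10.** $\displaystyle \mathcal R_k=[H_k,\mathcal R_k]+\sum_{s=0}^k(H_s\boxtimes H_{k-s})\,\Pi_s.$

*Proof.* The right side has a finite spanning set whose coordinates lie in $\mathbb Z[\nu^{\pm1}]$. Rank can only drop under specialization, so it suffices to treat $\nu=1$.

At $\nu=1$ the basis consists of the partial injections $S\to S'$. The quotient by $[\mathbb QS_k,\mathcal R_k]$ has their conjugacy classes as a basis. Under disjoint union, the direct sum of these quotients over $k$ is the polynomial ring on the cycles $A_j$ and the chains $B_j$ with $j$ vertices.

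A permutation acts on $\mathcal V_k^+$ as the sum of its restrictions to all subsets. So the class of a cyclic permutation of $j$ letters is
$$A_j'=A_j+jB_j+(\text{a polynomial in }B_1,\dots,B_{j-1}).$$
Hence the $A_j$ and $A'_j$ generate the ring. Every monomial in them is the class of an element $(\tau\boxtimes\tau')\Pi_s$ with $\tau\in S_s$ and $\tau'\in S_{k-s}$. ∎

Now let $M=km$ and $N=kn$, with $m,n$ coprime. Let $\mathcal R_k$ act on $\mathcal V_M^+$ through the first $k$ entries of the basis vectors. Define
$$\Psi_{m,n}(\rho)=(-1)^N\nu^{M-k}\,\Phi(\pi^N\rho)\qquad(\rho\in\mathcal R_k).$$
The prefactor is the $k$-th power of a constant depending only on $m,n$. Put
$$\gamma_k=\nu^{k-1}T_{k-1}^{-1}\cdots T_1^{-1}(1-\Pi_1)\in\mathcal R_k.$$

**Proposition 11.** *Write $\Psi=\Psi_{m,n}$.*

1. *$\Psi(h\rho)=\Psi(\rho h)$ for $h\in H_k$ and $\rho\in\mathcal R_k$.*
2. *$\Psi(h\boxtimes h')=\Psi(h)\Psi(h')$ for $h\in H_s$ and $h'\in H_{k-s}$.*
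3. *$\Psi((h\boxtimes h')\Pi_s)=q^s\,\Psi(h'\boxtimes h)$ for the same $h,h'$.*
4. *$\Psi(\gamma_k)=\Theta_{m,n}(e_k)$.*

*Proof.* (1) For $j\in\mathbb Z/m$, let $h^{(j)}=\pi^{jk}h\pi^{-jk}\in H_M$. This is $h$ acting on the block of $k$ entries numbered $j$, counting from $0$. By Proposition 8(2),
$$\Phi(\pi^Nh^{(j)}\rho)=\Phi(h^{(j+n)}\pi^N\rho)=\Phi(\pi^N\rho\,h^{(j+n)}).$$
For $j\ne0$, the element $h^{(j)}$ commutes with $\rho$. Since $n$ generates $\mathbb Z/m$, iteration gives
$$\Phi(\pi^Nh\rho)=\Phi(\pi^N\rho\,h^{(j)})\quad\text{for every }j\in\mathbb Z/m.\tag{8}$$
Take $j=0$.

(2) The word $c=(1^s2^{k-s})^m$ is fixed by $\operatorname{rot}^k$. Lemma 9 gives
$$\beta_c\,\pi^N(h\boxtimes h')\,\beta_c^{-1}=(\pi^{sn}h)\boxtimes(\pi^{(k-s)n}h'),$$
where the factors on the right act on $sm$ and $(k-s)m$ variables. Apply parts (2) and (3) of Proposition 8.

(3) The basis vectors kept by $\Pi_s$ are the $\pi^s|a\rangle$ with $a\in\mathbb N^M$. Hence
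$$\Phi\big(\pi^N(h\boxtimes h')\Pi_s\big)=q^s\,\Phi\big(\pi^N\,\pi^{-s}(h\boxtimes h')\pi^s\big).$$
On the right, $h'$ acts on the first $k-s$ entries and $h$ acts on the last $s$ entries. Sorting with $c=(1^{k-s}2^s)^m$ turns the right side into
$$q^s\,\Phi(\pi^{(k-s)n}h')\,\Phi(\pi^{sn}h^{(m-1)}).$$
By (8), with $s$ in place of $k$ and $\rho=1$, we may replace $h^{(m-1)}$ by $h$. Now apply (2).

(4) Number the positions of a word from $0$ to $M-1$. Let $r_i=M\lceil in/m\rceil-iN$, the residue of $-iN$ modulo $M$. As $i$ runs over $m$ consecutive integers, $r_i$ runs over the multiples of $k$ in $[0,M)$. So there is a permutation word $c$ with the letter $i$ in position
$$p_i=\lfloor(i-1)/m\rfloor+r_i\qquad(1\le i\le M).$$
In $c'=\operatorname{rot}^Nc$, the letter $i$ is in position $p_i'=\lfloor(i-1)/m\rfloor+r_{i-1}$. During these rotations it wraps around $(p_i+N-p_i')/M=\mathbf b_i$ times. By Lemma 9,
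$$\beta_{c'}\pi^N=x^{\mathbf b}\beta_c.$$

We have $p_1'=0$ and $p_M=k-1$. For $i<M$, we have $p'_{i+1}=p_i+1$ if $p_i<k$, and $p'_{i+1}=p_i$ otherwise. Let $c''$ be obtained from $c$ by moving the letter $M$ to the front. Then the last $M-1$ letters of $c''$ are those of $c'$, each decreased by one.

We can sort $c''$ by first moving $M$ back to its place in $c$. We can also sort it by first sorting its last $M-1$ letters. In both procedures every swap removes an inversion, so
$$\beta_c\,T_{k-1}^{-1}\cdots T_1^{-1}=\beta_{c''}=T_{M-1}^{-1}\cdots T_1^{-1}\,\beta_{c'}.$$

Since $c'$ begins with $1$, the element $\beta_{c'}$ does not involve $T_1$. It therefore commutes with $1-\Pi_1=\iota\varepsilon$. With $\jmath$ the inclusion from the proof of Lemma 5, we obtain
$$\nu^{M-k}\,\beta_{c'}\,\pi^N\gamma_k\,\beta_{c'}^{-1}=x^{\mathbf b}\,\nu^{M-1}T_{M-1}^{-1}\cdots T_1^{-1}\iota\varepsilon=x^{\mathbf b}\jmath\varepsilon .$$
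Finally,
$$\sigma(x^{\mathbf b}\jmath\varepsilon)=x^{\mathbf b}\,\Delta\,\frac{\prod_{i+1<j}(1-qtx_i/x_j)}{\prod_{i<j}(1-qx_i/x_j)}=\frac{x^{\mathbf b}\prod_{i<j}\Omega[-\mu x_i/x_j]}{\prod_{i<M}(1-qtx_i/x_{i+1})}.$$
Proposition 8 and (F3) give (4). ∎

**Theorem 12.** *For every $\rho\in\mathcal R_k$ there is a symmetric function $g$ of degree $k$ such that $\Psi_{m,n}(\rho)=\Theta_{m,n}(g)$ for all coprime $m,n\ge1$ simultaneously.*

*Proof.* Let $\mathcal C_k=(H_k/[H_k,H_k])\otimes\mathbb K$. Since $H_k$ is split semisimple, $\dim\mathcal C_k$ is the number of partitions of $k$. By Proposition 11(1), every $\Psi_{m,n}$ is defined on $\mathcal C_k$.

By Lemma 10 and Proposition 11(1),(3), each $\rho\in\mathcal R_k$ admits an element $\rho^\flat\in\mathcal C_k$, independent of $(m,n)$, with $\Psi_{m,n}(\rho)=\Psi_{m,n}(\rho^\flat)$.

For $\lambda\vdash k$, put $\gamma_\lambda=\gamma_{\lambda_1}^\flat\boxtimes\gamma_{\lambda_2}^\flat\boxtimes\cdots$. By Proposition 11(2),(4),
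$$\Psi_{m,n}(\gamma_\lambda)=\Theta_{m,n}(e_\lambda).$$
The functions $\Psi_{1,1}(\gamma_\lambda)\cdot1=\nabla e_\lambda$ are linearly independent. So the $\gamma_\lambda$ form a basis of $\mathcal C_k$. Write $\rho^\flat=\sum c_\lambda\gamma_\lambda$ and take $g=\sum c_\lambda e_\lambda$. ∎

## 6. Slope one and the main theorem

In $V_\ell$, put
$$\lambda_0=e_1+(t-1)(y_1+\dots+y_\ell),\qquad \lambda_j=\lambda_0+\mu(y_1+\dots+y_j)\quad(j\le\ell).$$
For $u\in\{0,1\}^k$, put $\kappa'(u)=\sum_{u_i=0}(k-i)=\binom k2-\kappa(u)$.

**Proposition 13.** *We have $L(u,u)=\mathcal N(F_u)$, where*
$$F_u=t^{\kappa'(u)}\prod_{i:\,u_i=0}\frac{\lambda_{u_1+\dots+u_i}}{1-q^{-1}}\in V_\ell .$$
*Consequently $d_-^\ell L(u,u)=t^{-\kappa'(u)}\nabla g_u$.*

*Proof.* By (R) and (F2), it suffices to prove
$$F_{1u}=d_+^*F_u,\qquad F_{0u}=t^\ell\big(d_-F_{u1}+q^{-1}F_{u0}\big).$$
The first identity follows from $d_+^*\lambda_j=\lambda_{j+1}$.

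For the second, note that $d_-:V_{\ell+1}\to V_\ell$ sends $1$ to $e_1$ and commutes with multiplication by $\lambda_0,\dots,\lambda_\ell$. If $u$ has $z$ zeros, then
$$F_{0u}=\frac{t^{z+\ell}\lambda_0}{1-q^{-1}}F_u,\qquad d_-F_{u1}=t^ze_1F_u,\qquad F_{u0}=\frac{t^z\lambda_\ell}{1-q^{-1}}F_u.$$
The second identity thus reduces to $\lambda_\ell-q\lambda_0=(1-q)e_1$, which holds by definition.

By (F2), we now have $d_-^\ell L(u,u)=\nabla\omega\overline{d_-^\ell F_u}$. The definitions of $d_-$ and $\mathbb C_s$ give
$$\omega\,\overline{d_-(y_1^{s-1}f)}=t^{s-1}\mathbb C_s(\omega\bar f)\qquad(f\in\Lambda).$$
Since $d_-$ on $V_\ell$ is linear over $y_1,\dots,y_{\ell-1}$, it follows that
$$\omega\,\overline{d_-^\ell\big(\lambda_0^{\,j}\,y_1^{\alpha_1-1}\cdots y_\ell^{\alpha_\ell-1}\big)}=e_1^j\,t^{|\alpha|-\ell}\,C_\alpha .$$
Finally, $t\bar\mu/(1-q)=(1-t)/q$. Hence $\omega\overline{d_-^\ell F_u}=t^{-\kappa'(u)}g_u$. ∎

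**Proof of Theorem 2.** Let $v=0^{M-k}u$ and $w=0^{N-k}u$, so that $I_v=\pi^{M-k}I_u$ and $I_w=\pi^{N-k}I_u$. The map $I_u$ raises degree by $k-\ell$. It is a bijection from $\mathbb N^{M-\ell}$ onto
$$\{a\in\mathbb N^M:\ a_i=0\iff u_i=1\ \text{ for }1\le i\le k\}.$$
Let $\rho_u\in\mathcal R_k$ be the corresponding coordinate projection. Then (7) becomes
$$\mathbf L(v,w)=(-1)^Nt^{-E}q^{\ell-k}\,\Phi(\pi^N\rho_u).$$

Using $\operatorname{asc}(u)=k\ell-\kappa(u)-\binom{\ell+1}2$, we compute
$$2E=(M+N-2k)\ell+2\operatorname{asc}(u)+(N-\ell)(M-\ell-1)=N(M-1)-2\kappa(u).$$
Therefore
$$\mathbf L(v,w)=t^{\kappa(u)-\delta}q^{\ell-k}\,\Psi_{m,n}(\rho_u).$$
By Theorem 12, this equals $t^{\kappa(u)-\delta}\Theta_{m,n}(g)$ for some $g$ that depends only on $u$.

To find $g$, take $m=n=1$, so that $\delta=\binom k2$, and apply both sides to $1$. Theorem 1(a) gives $d_-^\ell L(u,u)=t^{-\kappa'(u)}\nabla g$. By Proposition 13, $g=g_u$. This proves the operator identity.

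For (4), apply (F1) with $C=\{0,\dots,r-1\}$ and $M=r$. It gives
$$d_-^rL(1^r,1^r)=d_-^rd_+^r(1)=(t;t)_r\,h_r[X/(1-t)]=\widetilde H_{(1^r)}.$$
By Proposition 13 this equals $\nabla C_{(1^r)}$, so $C_{(1^r)}=t^{-\binom r2}\widetilde H_{(1^r)}$. For $u=0^{k-r}1^r$ we have $\kappa(u)=\binom r2$ and $g_u=(e_1/(1-q))^{k-r}C_{(1^r)}$. Formula (4) now follows from Theorem 1(a). ∎

*Example.* Take $(m,n)=(1,2)$ and $u=10$, so that $g_u=\frac{e_1^2}{1-q}-\frac{1-t}{qt}h_2$. Computing the left side from (R) and the right side from (F3) gives
$$d_-L(10,0010)=t^{-1}\Big(\frac{e_2^2}{1-q}+(t-1)e_4\Big)=t^{-1}\,\Theta_{1,2}(g_{10})\cdot1 .$$

## 7. Consequences

**Proof of Corollary 3.** Cabling the colored component $r$ times gives $T(M,N)$, where $M=km$, $N=kn$ and $k=r+j-1$. By [HM, §4], the colored homology is free of graded rank
$$\prod_{i=1}^r\frac1{1-qt^{1-i}}\cdot\mathbf p(1^r0^{M-r},1^r0^{N-r}).$$
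Here the word lengths are those of the cabled link. The lengths $rm,rn$ displayed in the introduction of [HM] are those of the knot case. Now apply (1) and (4). ∎

**Motivic series.** Let $\mathcal P_r(Q,T,\mathsf a)$ be the rank-$r$ flagged motivic polynomial of the branch $x^m=y^n$. The preprint [Ob, Theorem 1.3] gives, in our notation,
$$\mathcal P_r(t^{-1},q,\mathsf a)=\frac{t^{-\delta}\,\psi\big(\Theta_{m,n}(\widetilde H_{(1^r)})\cdot1\big)}{\prod_{i=0}^{r-1}(t^i+\mathsf a)}\qquad(k=r).$$
By Corollary 3, this is the $\mathrm{Sym}^r$-colored Poincaré series of $T(m,n)$ divided by that of the unknot. At $\mathsf a=0$, it is the polynomial $N_{m,n;r}$ of Huang, Jiang and Oblomkov, up to a monomial and inversion of the variables [Ob, (1.7)]. So $N_{m,n;r}$ is computed by the bottom row of the colored homology, as conjectured in [HJO].

**Adding a component.** By definition, $g_{0u}=e_1g_u/(1-q)$. Thus prepending a zero to $u$ applies $\Theta_{m,n}(e_1)/(1-q)$, up to the power of $t$ in Theorem 2. For $m=n=1$, where $\Theta_{1,1}(e_1)=\nabla e_1\nabla^{-1}$, a rule of this form was conjectured in [W2].

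**Positivity.** LLT polynomials are Schur positive [GH]. By Theorem 2 and (2), the operator $\Theta_{m,n}(g_u)$ therefore has a normally ordered expansion
$$\Theta_{m,n}(g_u)=\sum_{\lambda,\eta}c_{\lambda\eta}\;s_\lambda[X]\;s_\eta[-\mu X]^\perp$$
in which every series $c_{\lambda\eta}$ has nonnegative integer coefficients.
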